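\documentclass[oneside, reqno, 10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[Equiangular lines from $A_5^3\oplus A_1^4$]{A short classification of the sets of $57$ equiangular lines arising from $A_5^3\oplus A_1^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In 2026, Munemasa, Sz\"oll\H{o}si, and Yoshino classified the maximum affine equiangular sets in an integral overlattice of $A_5^3\oplus A_1^4$, each of which gives $57$ equiangular lines in $\R^{18}$.
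Their proof depends on a computer search for cliques.
In this paper, we give a short proof of their theorem that uses no computer.
The search is replaced by the fact that a union of two perfect matchings is bipartite.
As applications, we determine which of these sets have five distinct Seidel eigenvalues, and prove by hand that none of them can be extended in $\R^{18}$.
\end{abstract}

\maketitle

\section{Introduction}
Lines through the origin of $\R^d$ are \emph{equiangular} if the angle between two of them does not depend on the pair.
The study of the largest possible number $N(d)$ of such lines goes back to Haantjes~\cite{Haantjes}.
Table~\ref{table:N} lists the values near $d=18$; see~\cite{GSY1,GSY2,LS}.
The starred entries come from a recent computer-assisted preprint of Djaljapayan, Liao, and Yu~\cite{DLY}, and the entry for $d=19$ was also obtained by Greaves, Phan, and Zhu~\cite{GPZ}.

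\begin{table}[hbtp]
\caption{The values of $N(d)$ for $14\le d\le 23$.}
\label{table:N}
\centering
\begin{tabular}{c|cccccccccc}
$d$    & 14 & 15 & 16 & 17 & 18     & 19     & 20     & 21  & 22  & 23  \\ \hline
$N(d)$ & 28 & 36 & 40 & 48 & $57^*$ & $72^*$ & $90^*$ & 126 & 176 & 276
\end{tabular}
\end{table}

The first sets of $57$ equiangular lines in $\R^{18}$ are due to Greaves, Syatriadi, and Yatsyna~\cite{GSY2}.
Using the switching roots of~\cite{CKMY}, Lin, Munemasa, Taniguchi, and Yoshino~\cite{LMTY} placed these examples, and many more, in an overlattice of $A_9^2\oplus A_1$.
Munemasa, Sz\"oll\H{o}si, and Yoshino~\cite{MSY} then found a second family in an overlattice $L$ of $A_5^3\oplus A_1^4$.
Their main theorem~\cite[Theorem~6.1]{MSY} states that the largest affine equiangular sets in $L$, for a specified switching root, have $57=36+3\cdot7$ elements.
It also states that, up to switching, each such set comes from a unique Latin square of order $6$ and a unique triple of $7$-cliques in a certain graph $K$ on $40$ vertices.
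The proof rests on a computer calculation of the clique number of $K$~\cite[Proposition~5.2]{MSY}.
The equality $N(18)=57$ implies the upper bound in this theorem, but it is much harder and does not give the classification.

In this paper, we prove the whole theorem from the definitions (Theorem~\ref{thm:main}).
The main new step is the bound for $K$.
A clique of size $8$ would consist of two Pasch configurations on six points, with no block of one equal or complementary to a block of the other.
However, the blocks of a Pasch configuration and their complements are exactly the transversals of a perfect matching, and any two perfect matchings have a common transversal.
We also shorten the lattice part: a symmetric choice of coset representatives reduces it to two inequalities, and switching is dealt with once for all cosets.
The lattice, the division into four independent parts, the Latin square argument and the example of a $7$-clique are taken from~\cite{MSY}, whose strategy follows~\cite{LMTY}.
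No result of these papers is assumed.

Section~\ref{sec:pre} fixes the notation.
Section~\ref{sec:L} turns the problem into a combinatorial one, Section~\ref{sec:K} finds the clique number of $K$, and Section~\ref{sec:main} completes the proof.
Section~\ref{sec:app} is not needed for the main theorem.
There we recover by hand three further results that were obtained by computation in~\cite{MSY}: the list of maximum cliques, the Seidel spectra, and maximality in $\R L$.

\section{Preliminaries}\label{sec:pre}

\subsection{Combinatorics}
Let $[n]=\{1,\dots,n\}$.
A \emph{Latin square} of order $6$ is a $6\times6$ array in which every row and every column is a permutation of $[6]$.
A \emph{triple} is a $3$-subset of $[6]$, and we abbreviate $\{1,3,5\}$ to $135$.
A \emph{perfect matching} is a partition of $[6]$ into three pairs, called edges, and a \emph{transversal} of it is a set containing exactly one point of each edge.

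The Johnson graph $J(6,3)$ has the triples as vertices, two being adjacent when they share two points.
Let $K_2$ be the complete graph on $\{\pm1\}$.
In the cartesian product $J(6,3)\mathbin{\square}K_2$, the distance between $(I,\eps)$ and $(I',\eps')$ is
\begin{equation}\label{eq:dist}
d\bigl((I,\eps),(I',\eps')\bigr)=3-|I\cap I'|+\frac{1-\eps\eps'}2 .
\end{equation}
Let $K$ be the graph on the same vertices in which adjacency means that this distance is $2$ or $3$.

\subsection{Lattices}
The \emph{norm} of a vector $x$ is $(x,x)=\|x\|^2$.
The root lattice $A_n$ consists of the vectors of $\Z^{n+1}$ with coordinate sum $0$.
For $I\subset[6]$, let $\one_I\in\R^6$ be its indicator vector, and put $\alpha_I=\frac{|I|}6\one_{[6]}-\one_I$. Then
\begin{equation}\label{eq:alpha}
(\alpha_I,\alpha_{I'})=|I\cap I'|-\frac{|I||I'|}6,\qquad \alpha_{[6]\setminus I}=-\alpha_I .
\end{equation}
We also put $\alpha_5=\frac16(1,1,1,1,1,-5)$ and $\alpha_1=\frac12(1,-1)$, so that $\alpha_1$ has norm $\frac12$ and $A_1=2\Z\alpha_1$.
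The next lemma is standard; see~\cite[Chapter~4]{CS}.

\begin{lemma}\label{lem:min}
Let $m\in\{0,\dots,5\}$.
The minimum norm in $m\alpha_5+A_5$ is $m(6-m)/6$, and it is attained exactly by the vectors $\alpha_I$ with $|I|=m$.
\end{lemma}
\begin{proof}
The coset consists of the vectors $\frac m6\one_{[6]}-z$ with $z\in\Z^6$ and $\sum z_j=m$.
Such a vector has norm $\sum z_j^2-m^2/6\ge m-m^2/6$, with equality exactly when $z\in\{0,1\}^6$.
\end{proof}

\subsection{Affine equiangular sets}
We use the following notions from~\cite{LMTY}, in the case of norm $3$ only.

\begin{definition}
Let $\rho$ be a vector of norm $2$, called the \emph{switching root}.
An \emph{affine equiangular set} is a set $\omega$ of vectors of norm $3$ such that $(x,\rho)=1$ for all $x\in\omega$, and $(x,y)\in\{0,1\}$ for all distinct $x,y\in\omega$.
A set obtained from $\omega$ by replacing some of its elements $x$ with $\rho-x$ is \emph{switching equivalent} to $\omega$.
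\end{definition}

For $x,y\in\omega$, we have $(\rho-x,y)=1-(x,y)$, and in particular $\rho-x\notin\omega$.
Hence switching produces an affine equiangular set of the same cardinality.
The vectors $\sqrt2(x-\rho/2)$ with $x\in\omega$ have norm $5$ and mutual inner products $\pm1$, so they span equiangular lines in $\rho^\perp$.
Subtracting $5$ from the diagonal of their Gram matrix gives the \emph{Seidel matrix} of $\omega$.

\section{The overlattice $L$ of $A_5^3\oplus A_1^4$}\label{sec:L}
In this section, we list the vectors that can occur in an affine equiangular set, up to switching.
Let $L$ be the lattice of rank $19$ generated by $\Lambda=A_5^3\oplus A_1^4$ and
\begin{align*}
\beta_0&=(\alpha_5,\alpha_5,\alpha_5,0,0,0,\alpha_1),&
\beta_1&=(3\alpha_5,0,0,0,\alpha_1,\alpha_1,\alpha_1),\\
\beta_2&=(0,3\alpha_5,0,\alpha_1,0,\alpha_1,\alpha_1),&
\beta_3&=(0,0,3\alpha_5,\alpha_1,\alpha_1,0,\alpha_1).
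\end{align*}
The switching root is always $\rho=(0,0,0,0,0,0,2\alpha_1)$.
For $a,b,c\in[6]$ and a vertex $(I,\eps)$ of $K$, put
\begin{align*}
x_{a,b,c}&=(\alpha_{\{a\}},\alpha_{\{b\}},\alpha_{\{c\}},0,0,0,\alpha_1),&
x^{(1)}_{I,\eps}&=(\alpha_I,0,0,0,\eps\alpha_1,\alpha_1,\alpha_1),\\
x^{(2)}_{I,\eps}&=(0,\alpha_I,0,\alpha_1,0,\eps\alpha_1,\alpha_1),&
x^{(3)}_{I,\eps}&=(0,0,\alpha_I,\eps\alpha_1,\alpha_1,0,\alpha_1).
\end{align*}
The vector $x^{(i)}_{I,\eps}$ is denoted by $x^{(i)}_{I,\eps,1}$ in~\cite{MSY}.
Let $Y$ be the set of all vectors of these four types.
They lie in the cosets $\beta_0+\Lambda,\dots,\beta_3+\Lambda$ respectively, have norm $3$, and have inner product $1$ with $\rho$.

\begin{lemma}\label{lem:Y}
If $x\in L$ has norm $3$ and $(x,\rho)=1$, then exactly one of $x$ and $\rho-x$ belongs to $Y$.
\end{lemma}
\begin{proof}
The last component of $x$ is $\alpha_1$, and passing to $\rho-x$ negates the other six components.
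Thus $Y$ cannot contain both vectors.
Modulo $\Lambda$, we have $6\beta_0\equiv2\beta_1\equiv2\beta_2\equiv0$ and $\beta_1+\beta_2\equiv3\beta_0+\beta_3$.
Therefore $x\equiv m\beta_0$ or $x\equiv m\beta_0+\beta_i$ for some $m\in\{0,\dots,5\}$ and $i\in[3]$.

Suppose $x\equiv m\beta_0$. Then $m\ne0$ because $\alpha_1\notin A_1$, and Lemma~\ref{lem:min} gives
\[
3\ge3\cdot\frac{m(6-m)}6+\frac12 .
\]
Hence $m\in\{1,5\}$ and equality holds, so $x$ or $\rho-x$ is some $x_{a,b,c}$.

Suppose $x\equiv m\beta_0+\beta_i$.
Then two components of $x$ lie in $m\alpha_5+A_5$ and three are odd multiples of $\alpha_1$, so
\[
3\ge2\cdot\frac{m(6-m)}6+\frac32 .
\]
Hence $m=0$. Now the $i$-th component lies in $3\alpha_5+A_5$ and has norm at least $\frac32$, so every component is shortest in its coset.
Thus $x$ or $\rho-x$ is some $x^{(i)}_{I,\eps}$.
\end{proof}

\begin{lemma}\label{lem:reduction}
Every affine equiangular set in $L$ is switching equivalent to exactly one set of the form
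\begin{equation}\label{eq:form}
\{x_{a,b,c}:(a,b,c)\in T\}\cup\bigcup_{i=1}^3\{x^{(i)}_{I,\eps}:(I,\eps)\in C_i\},
\end{equation}
where $T\subset[6]^3$ and $C_1,C_2,C_3$ are sets of vertices of $K$.
A set of this form is affine equiangular if and only if distinct elements of $T$ agree in at most one coordinate and each $C_i$ is a clique.
\end{lemma}
\begin{proof}
The sets~\eqref{eq:form} are the subsets of $Y$, so Lemma~\ref{lem:Y} gives the first assertion.
For two vectors of different types, the last component contributes $\frac12$ to their inner product.
Exactly one other component is nonzero in both, and it contributes $\pm\frac12$.
So such pairs impose no condition.
For vectors of the same type, \eqref{eq:dist} and~\eqref{eq:alpha} give
\[
(x_{a,b,c},x_{a',b',c'})=\delta_{aa'}+\delta_{bb'}+\delta_{cc'},\qquad
(x^{(i)}_{I,\eps},x^{(i)}_{I',\eps'})=3-d\bigl((I,\eps),(I',\eps')\bigr).\qedhere
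\]
\end{proof}

\section{Cliques in the graph $K$}\label{sec:K}
In this section, we find the clique number of $K$.
Call a family of triples \emph{linear} if distinct members share at most one point.
By~\eqref{eq:dist}, a set of vertices $(\cP\times\{\eps\})\cup(\cQ\times\{-\eps\})$ is a clique if and only if
\begin{equation}\label{eq:clique}
\begin{gathered}
\text{$\cP$ and $\cQ$ are linear, and no member of $\cQ$ is}\\
\text{equal or complementary to a member of $\cP$.}
\end{gathered}
\end{equation}
A linear family of four triples is known as a \emph{Pasch configuration}.
We recall its familiar structure.

\begin{lemma}\label{lem:pasch}
A linear family $\cP$ has at most four members.
If it has four, then these members and their complements are the eight transversals of a perfect matching.
\end{lemma}
\begin{proof}
Three members through a point would cover seven points.
So each point lies in at most two members, and $3|\cP|\le12$.
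If $|\cP|=4$, then each point lies in exactly two members, and hence there is exactly one point with which it shares no member.
This pairing is a perfect matching, and all members and their complements are transversals of it.
The three points of a member lie in three different other members, so no two members are disjoint.
Thus we have found eight distinct transversals, which is all of them.
\end{proof}

\begin{proposition}\label{prop:seven}
The clique number of $K$ is $7$.
\end{proposition}
\begin{proof}
The families
\[
\cP_0=\{135,146,236,245\},\qquad \cQ_0=\{123,345,561\}
\]
are linear.
Every member of $\cP_0$, and no member of $\cQ_0$, is a transversal of $\{12,34,56\}$.
So they satisfy~\eqref{eq:clique} and give a clique of size $7$.

By Lemma~\ref{lem:pasch}, a larger clique would have $|\cP|=|\cQ|=4$ and would give two perfect matchings.
Their union is a bipartite graph, since any cycle in it alternates between the two matchings.
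One side of a bipartition is a transversal of both.
Up to complementation, this triple belongs to both $\cP$ and $\cQ$, contrary to~\eqref{eq:clique}.
\end{proof}

\section{Maximum affine equiangular sets in $L$}\label{sec:main}
We can now prove \cite[Theorem~6.1]{MSY}, together with its converse.

\begin{theorem}\label{thm:main}
The largest cardinality of an affine equiangular set in $L$ with switching root $\rho$ is $57$.
Each such set of cardinality $57$ is switching equivalent to
\begin{equation}\label{eq:main}
\{x_{a,b,S_{ab}}:a,b\in[6]\}\cup\bigcup_{i=1}^3\{x^{(i)}_{I,\eps}:(I,\eps)\in C_i\}
\end{equation}
for a unique Latin square $S$ of order $6$ and unique cliques $C_1,C_2,C_3$ of size $7$ in $K$.
Conversely, every such choice of $S,C_1,C_2,C_3$ gives an affine equiangular set of cardinality $57$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:reduction}, switching classes correspond bijectively to the tuples $(T,C_1,C_2,C_3)$ satisfying the conditions stated there.
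The condition on $T$ says that its three coordinate projections to $[6]^2$ are injective.
Hence $|T|\le36$, and the sets $T$ attaining this bound are exactly the sets $\{(a,b,S_{ab}):a,b\in[6]\}$ with $S$ a Latin square.
One such square is given by $S_{ab}\equiv a+b\pmod 6$.
By Proposition~\ref{prop:seven}, the largest value of each $|C_i|$ is $7$.
The four choices are independent, so the maximum is $36+3\cdot7=57$, and it is attained exactly by the sets~\eqref{eq:main}.
\end{proof}

\section{Maximum cliques, Seidel eigenvalues and maximality}\label{sec:app}
In this section, we make the cliques in Theorem~\ref{thm:main} explicit and draw two consequences.

\subsection{Maximum cliques in $K$}
Let $\overline{\cP_0}$ be the family of complements of the members of $\cP_0$.

\begin{proposition}\label{prop:normal}
Up to a permutation of $[6]$, every clique of size $7$ in $K$ is exactly one of the four cliques
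\[
(\cP\times\{\eps\})\cup(\cQ_0\times\{-\eps\})\qquad(\cP\in\{\cP_0,\overline{\cP_0}\},\ \eps=\pm1).
\]
\end{proposition}
\begin{proof}
Choose $\eps$ so that $|\cP|=4$ and $|\cQ|=3$ in~\eqref{eq:clique}, and let $M$ be the perfect matching given by $\cP$.
No member of $\cQ$ is a transversal of $M$, so each consists of an edge of $M$ and one extra point.
By linearity, each edge is used once.
Write $e\to f$ if the extra point attached to the edge $e$ lies in the edge $f$.
We cannot have $e\to f\to e$, since two triples in $e\cup f$ share at least two points.
So the arrows form a directed triangle.
Label the points so that $12\to34\to56\to12$ and the extra points are $1,3,5$. Then $\cQ=\cQ_0$.

Two members of $\cP$ share exactly one point, so they differ on exactly two edges of $M$.
Hence the number of odd points in a member has constant parity on $\cP$, and $\cP$ is $\cP_0$ or $\overline{\cP_0}$.
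Finally, the four cliques are distinguished by $\eps$ and by whether the three extra points form a member of $\cP$.
\end{proof}

The stabilizer of $\cQ_0$ is generated by the permutation $(1\,3\,5)(2\,4\,6)$, which also fixes $\cP_0$.
So there are $4\cdot720/3=960$ maximum cliques, as found by computer in~\cite[Proposition~5.2]{MSY}.
We call $\eps$ the \emph{sign} of the clique.

\subsection{Seidel eigenvalues}
Let $\omega$ be the set~\eqref{eq:main}, and let $\eps_i$ be the sign of $C_i$.
After permuting the coordinates in each copy of $\R^6$, we may assume that $C_i$ is as in Proposition~\ref{prop:normal}, with $\cP=\cP_i$ and $\eps=\eps_i$.
Write a vector of the $18$-dimensional space $V=\R L\cap\rho^\perp$ as
\[
y=(u_1,u_2,u_3,\sqrt2t_1\alpha_1,\sqrt2t_2\alpha_1,\sqrt2t_3\alpha_1,0),
\]
so that each $u_i$ has coordinate sum $0$ and $\|y\|^2=\sum\|u_i\|^2+\|t\|^2$.
With indices modulo $3$, put
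\[
p_i=\frac{t_{i+2}+\eps_it_{i+1}}{\sqrt2},\qquad q_i=\frac{t_{i+2}-\eps_it_{i+1}}{\sqrt2}.
\]
The inner products of $y$ with the seven vectors coming from $C_i$ are
\begin{equation}\label{eq:seven}
(u_i,\alpha_I)+p_i\quad(I\in\cP_i),\qquad (u_i,\alpha_I)+q_i\quad(I\in\cQ_0).
\end{equation}
Moreover,
\begin{equation}\label{eq:sums}
\|p\|^2+\|q\|^2=2\|t\|^2,\qquad
\sum_{a,b\in[6]}(y,x_{a,b,S_{ab}})^2=6\sum_{i=1}^3\|u_i\|^2 .
\end{equation}
For the second identity, note that $(y,x_{a,b,c})=-u_1(a)-u_2(b)-u_3(c)$.
The cross terms sum to zero because any two of $a,b,S_{ab}$ range over $[6]^2$.

The two polynomials below appear in~\cite[Corollary~6.3]{MSY}. We add a criterion that decides between them.

\begin{corollary}\label{cor:spectrum}
The Seidel matrix of $\omega$ has characteristic polynomial
\[
\begin{cases}
(x+5)^{39}(x-9)^8(x-13)^8(x^2-19x+72)&\text{if }\eps_1\eps_2\eps_3=-1,\\
(x+5)^{39}(x-9)^6(x-13)^6(x-11)(x-12)(x^2-20x+87)^2&\text{if }\eps_1\eps_2\eps_3=1.
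\end{cases}
\]
In particular, it has five distinct eigenvalues if and only if $\eps_1\eps_2\eps_3=-1$.
\end{corollary}
\begin{proof}
The Seidel eigenvalues are $-5$, taken $57-18=39$ times, and the numbers $\lambda-5$, where $\lambda$ runs over the eigenvalues of the quadratic form $F(y)=2\sum_{v\in\omega}(y,v)^2$ on $V$.
Fix $i$, and decompose $u_i$ orthogonally as
\[
u_i=\sqrt{2/3}\,z_i\alpha_{135}+w,\qquad w=(a_1,b_1,a_2,b_2,a_3,b_3),\quad \sum a_k=\sum b_k=0 .
\]
Then $\|u_i\|^2=z_i^2+\|w\|^2$.
For $I\in\cP_i$, the numbers $(u_i,\alpha_I)$ are the four sums $\frac12\sum_k\pm(a_k-b_k-\sqrt{2/3}\,z_i)$ with a fixed product of signs.
For $I\in\cQ_0$, they are $z_i/\sqrt6+a_{k+2}-b_k$ with $k\in[3]$.
So twice the sum of the squares of the numbers~\eqref{eq:seven} is
\[
4z_i^2+8p_i^2+(z_i+\sqrt6q_i)^2+2\sum_k(a_k-b_k)^2+2\sum_k(a_{k+2}-b_k)^2 .
\]
By~\eqref{eq:sums}, we obtain $F$ by adding $12z_i^2+12\|w\|^2$ and summing over $i$.

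The terms involving $w$ add up to $16\|w\|^2+4\sum_ka_{k+1}b_k$.
This form has eigenvalues $16\pm2$ on the two planes $b_k=\pm a_{k+1}$.
The three values of $i$ thus contribute the factor $(x-9)^6(x-13)^6$.
The rest of $F$ is
\[
17\|z\|^2+2\sqrt6\,(z,q)+16\|t\|^2-2\|q\|^2 .
\]
Here $\|q\|^2=\|t\|^2-\sum_i\eps_it_{i+1}t_{i+2}=\|t\|^2-(t,Rt)$, where $R$ is a signed cyclic permutation matrix whose eigenvalues are the three cube roots $\zeta$ of $\eps_1\eps_2\eps_3$.
So the squared singular values of the map $t\mapsto q$ are $\mu=1-\operatorname{Re}\zeta$.
Its singular value decomposition splits the rest of $F$ into three blocks
\[
\begin{bmatrix}17&\sqrt{6\mu}\\ \sqrt{6\mu}&16-2\mu\end{bmatrix},
\]
each contributing the factor $(x-12)(x-11+2\mu)-6\mu$.
It remains to substitute $\mu=2,\frac12,\frac12$ if $\eps_1\eps_2\eps_3=-1$, and $\mu=0,\frac32,\frac32$ otherwise.
\end{proof}

\subsection{Maximality in $\R L$}
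The next result is~\cite[Theorem~7.5]{MSY}, where it is deduced from a computer classification of the lattices generated by $\omega\cup\{\rho\}$.

\begin{corollary}\label{cor:maximal}
No affine equiangular set in $\R L$ properly contains a maximum affine equiangular set in $L$.
\end{corollary}
\begin{proof}
After switching and permuting coordinates, we may take the maximum set to be $\omega$ as above.
Suppose that $v\in\R L$ can be added to it, and put $y=v-\rho/2\in V$.
Then $\|y\|^2=\frac52$ and $(y,x)=\pm\frac12$ for all $x\in\omega$.
By~\eqref{eq:sums}, we have $\sum\|u_i\|^2=\frac32$, and hence $\|t\|^2=1$ and $\|p\|^2+\|q\|^2=2$.

Fix $i$.
Since $\sum_{I\in\cP_i}\alpha_I=0$, the number $p_i$ is the mean of the first four numbers in~\eqref{eq:seven}, each of which is $\pm\frac12$.
Let $s$ be the one indexed by $135$ or by its complement.
Since $\sum_{I\in\cQ_0}\alpha_I=\alpha_{135}$, summing the last three numbers in~\eqref{eq:seven} gives
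\[
3|q_i|\le\tfrac32+|(u_i,\alpha_{135})|=\tfrac32+|s-p_i| .
\]
If $|p_i|=\frac12$, then $s=p_i$ and $|q_i|\le\frac12$.
Otherwise $|p_i|\le\frac14$ and $|q_i|\le\frac34$.
In both cases $p_i^2+q_i^2\le\frac58$.
Summing over $i$ gives $2\le\frac{15}8$, a contradiction.
\end{proof}

\end{document}
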